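# Moser series for all the bounded orbits of the Hénon map

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the convergence region of the Moser series around the unstable origin of the area-preserving Hénon map, for every value of the parameter $\kappa>0$. We prove that (a) this region contains every bounded orbit, ordered or chaotic, except possibly the second fixed point $s$, (b) it contains $s$ if and only if $\cosh\kappa>3$, and (c) every other orbit outside it approaches its boundary at a doubly exponential rate. In particular there is no open hole around a stable $s$. For $\cosh\kappa>3$ the convergence ends because the invariant curves form cusps.

## 1. Introduction

Normal forms around stable periodic orbits suffer from small divisors. Moser (1956) showed that unstable orbits behave differently. Near a hyperbolic fixed point of an analytic area-preserving map, a convergent transformation makes the orbits move along hyperbolae $\xi\eta=c$. Da Silva Ritter et al. (1987) showed that for maps like the Hénon map the convergence extends along the whole asymptotic curves. These theorems do not say how far from the asymptotic curves the series reach (see Efthymiopoulos et al. 2014, and Tomsovic 2026 for a recent account).

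This question was studied numerically by Harsoula et al. (2015) and Contopoulos and Harsoula (2015), whose findings are reviewed by Contopoulos (2018). For $\kappa=1.43$ the second fixed point $s$ is stable, and the computed convergence region enters its island but leaves an open hole around $s$. For $\kappa=2$ the point $s$ is unstable and no hole appears. They also observed that outer orbits approach the boundary of the region. We know of no published proof of these properties.

Here we settle all three questions for every $\kappa$. The main tool is that the invariant curves, written as graphs, are given by series with nonnegative coefficients. Section 2 states the results, Sections 3–5 follow the invariant curves up to the limit of convergence, and Section 6 finds the orbits that they cover.

## 2. Moser Series of the Hénon Map

The hyperbolic Hénon map is

$$x'=x\cosh\kappa+\Big(y-\frac{x^2}{\sqrt2}\Big)\sinh\kappa,\qquad y'=x\sinh\kappa+\Big(y-\frac{x^2}{\sqrt2}\Big)\cosh\kappa. \tag{1}$$

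This is the area-preserving form of Harsoula et al. (2015). The last coefficient is misprinted in Contopoulos (2018).

Put $\lambda=e^\kappa$, $a=2\cosh\kappa$ and $x_s=2\sqrt2\tanh(\kappa/2)$. Define $u,v$ by $x+y=2x_s\lambda u/(\lambda+1)$ and $x-y=2x_sv/(\lambda+1)$, and set

$$w=\frac{\lambda u+v}{\lambda+1},\qquad w_-=\frac{u+\lambda v}{\lambda+1}.$$

Then (1) becomes

$$f(u,v)=\big(\lambda u-(\lambda-1)g(w),\ \lambda^{-1}v+(1-\lambda^{-1})g(w)\big) \tag{2}$$

with $g(w)=w^2$. More generally, we allow any entire $g(w)=\sum_{j\ge2}g_jw^j$ with $g_j\ge0$ and $g(1)=1$. In the variables $(w_-,w)$ the map is

$$(w_-,w)\mapsto(w,F(w)-w_-),\qquad F(w)=aw-(a-2)g(w),$$

and $F$ is strictly concave for $w\ge0$. The reflection $R(u,v)=(v,u)$ satisfies $RfR=f^{-1}$. The points $O=(0,0)$ and $s=(1,1)$ are fixed, and the trace at $s$ is $F'(1)<2$. For the Hénon map $F'(1)=4-a$, so $s$ is hyperbolic exactly when $\cosh\kappa>3$.

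By Moser's theorem there is a real analytic area-preserving map $\Phi$ near $O$, tangent to the identity, such that

$$f\circ\Phi(\xi,\eta)=\Phi(\Lambda\xi,\eta/\Lambda),\qquad \Lambda=e^{h(c)},\quad c=\xi\eta,\quad h(0)=\kappa. \tag{3}$$

It is unique up to composition with $T_\chi(\xi,\eta)=(e^{\chi(c)}\xi,e^{-\chi(c)}\eta)$, $\chi(0)=0$, which only slides points along the hyperbolae. We use the unique choice that commutes with $R$. It is obtained by writing $R\Phi R=\Phi T_{2\chi}$ and replacing $\Phi$ by $\Phi T_\chi$.

Let $c_{crit}$ be the largest number such that the series $\Phi$, $\Lambda$ and $1/\Lambda$ converge for $|\xi\eta|<c_{crit}$. The convergence region is

$$M=\Phi\big(\{(\xi,\eta)\in\mathbb R^2:|\xi\eta|<c_{crit}\}\big).$$

It is open, because $\det D\Phi=1$, and it is invariant under $f^{\pm1}$ and $R$.

**Theorem 1.** *For the Hénon map with any $\kappa>0$:*

*(a) The set $M\cup\{s\}$ is open and contains every point whose forward or backward orbit is bounded.*

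*(b) $s\in M$ if and only if $\cosh\kappa>3$.*

*(c) For every $Q\notin M\cup\{s\}$ there are $C,\gamma>0$ such that $\operatorname{dist}(f^nQ,\partial M)\le C\exp(-\gamma2^{|n|})$ for all integers $n$.*

We deduce this from a result for general $g$. For $c>0$ we parametrize the Moser invariant curve by

$$Z(\tau)=(u(\tau),v(\tau))=\Phi\big(\sqrt c\,e^{h(\tau-1/2)},\sqrt c\,e^{-h(\tau-1/2)}\big),$$

and call its part $0\le\tau\le1$ the *Moser arc*. We also define

$$\Delta=\{w_-\ge0,\ w\ge0,\ 2w_-\le F(w),\ 2w\le F(w_-)\}.$$

**Theorem 2.** *For every map (2) we have $0<c_{crit}<\infty$ and $\Delta\setminus\{s\}\subset M$. Moreover:*

*(a) If $F'(1)\ge-2$, then $s\notin M$. As $c\uparrow c_{crit}$, $\Lambda$ tends to $1$ and the Moser arc shrinks to $s$.*

*(b) If $F'(1)<-2$, then $s\in M$. As $c\uparrow c_{crit}$, $\Lambda$ tends to a limit larger than $1$, the curves $Z$ form a normal family, and every limit curve has a cusp at $\tau=0$.*

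## 3. Series with Nonnegative Coefficients

We join the identity to $f$ by the maps

$$f_t(u,v)=\big(\lambda^t[u-t(1-\lambda^{-1})g(w)],\ \lambda^{-t}[v+t(\lambda-1)g(w)]\big),\qquad 0\le t\le1.$$

The linear form $L_t=(\lambda^{1-t}u+\lambda^tv)/(\lambda+1)$ satisfies $L_t\circ f_t=w$. Hence $f_t$ is the flow of $\dot u=\partial_vH_t$, $\dot v=-\partial_uH_t$, where

$$H_t=\kappa uv-P_t(u,v),\qquad P_t=(\lambda-\lambda^{-1})\int_0^{L_t}g(w)\,dw.$$

The series $P_t$ has nonnegative coefficients and no terms of degree below 3.

Now we solve $f_t\Phi(\xi,c/\xi)=(u,v)$ for $\xi=\xi_t(u,c)$ and $v=V_t(u,c)$. With $z=c/u^2$, the map $(\xi,\eta/\xi)\mapsto(u,z)$ is holomorphic and invertible near every compact part of the line $\xi=0$. Therefore $V_t/u=z+O(u)$ and $\log(\xi_t/u)$ are power series in $(u,z)$. They converge for $z$ in any given disc if $u$ is small enough.

Area preservation gives $\oint V_t\,du=\oint\eta\,d\xi=2\pi ic$. Thus we can write

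$$uV_t=c+\sum_{k\ne0}q_k(c,t)u^k,\qquad P_t(u,V_t)=\sum_kp_k(c,t)u^k.$$

Since $du\wedge dv=d\log\xi\wedge dc$, and $\xi_t$ is constant along the flow, we also have

$$\partial_u\log\xi_t=\partial_cV_t,\qquad \partial_t\log\xi_t=-\partial_c[H_t(u,V_t)],\qquad \xi_1=\xi_0/\Lambda. \tag{4}$$

Integrating the first two equations, we find

$$\log\frac{\xi_t}{u}=\chi_t(c)+\sum_{k\ne0}\frac{\partial_cq_k}{k}u^k,\qquad \chi_t=\chi_0-\kappa t+\partial_c\int_0^tp_0\,dt. \tag{5}$$

**Lemma 1.** *All the coefficients of $V_t(u,c)$ and of $\kappa-h(c)$ are nonnegative.*

*Proof.* The graphs are carried by the flow, so they satisfy the Hamilton–Jacobi equation $\partial_tV_t+\partial_u[H_t(u,V_t)]=0$. This reads $\partial_tq_k+\kappa kq_k=kp_k$. Since $V_1=V_0$, we get, with $p_k$ extended periodically in $t$,

$$q_k(c,t)=\int_0^\infty|k|e^{-\kappa|k|\sigma}\,p_k(c,t-\sigma\operatorname{sgn}k)\,d\sigma.$$

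Give $u$ degree 1 and $c$ degree 2. The terms of degree $n$ in $P_t(u,V_t)$ are formed, with nonnegative coefficients, from the terms of degree less than $n$ in $uV_t$. Induction on $n$ proves the first claim. The second follows because (4) and (5) give $h=\kappa-\partial_c\int_0^1p_0\,dt$. ∎

Let $\Omega_t$ be the set of positive $(u,c)$ such that $V_t/u$ converges in a neighbourhood of $(u,c/u^2)$. By Lemma 1, on $\Omega_t$ the function $V_t$ is strictly convex in $u$, the function $\partial_cV_t$ is convex in $u$, and

$$V_t\ge c/u,\qquad \partial_cV_t\ge1/u. \tag{6}$$

Pringsheim's theorem says that a power series with nonnegative coefficients is singular at the positive end of its interval of convergence (Flajolet and Sedgewick 2009, Theorem IV.6). We need the following consequence.

**(P)** *If $V_t$ continues analytically along a real path with $c>0$ that starts in $\Omega_t$, then the path stays in $\Omega_t$.*

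Indeed, by (6) a first exit point has $u>0$. The set $\Omega_t$ is convex in logarithmic coordinates, so the continuation agrees with the sum at all nearby points of $\Omega_t$. Pringsheim's theorem on the ray through this point in the $(u,z)$ plane then gives convergence beyond it, which is a contradiction.

Next we pass from $V_0$ to $\Phi$.

**Lemma 2.** *Suppose that $(r,c_1)\in\Omega_0$, and that $h$ converges with $\operatorname{Re}h>0$ for $|c|<c_1$. Then $c_1\le c_{crit}$, and $\chi_0$ is holomorphic for $|c|<c_1$.*

*Proof.* By (5), $\zeta=e^{-\chi_0}\xi_0$ is holomorphic and nonzero near $|u|=r$, $|c|\le c_1$. Define

$$(A_k,B_k)=\frac1{2\pi i}\oint_{|u|=r}(u,V_0)\,\zeta^{-k-1}d\zeta.$$

For small $c$ the contour can be shrunk, and these are the Laurent coefficients of $\Phi(\xi,c/\xi)$ in $\zeta$. Then (3) gives, for each integer $n$,

$$\Lambda^{nk}(A_k,B_k)=\frac1{2\pi i}\oint_{|u|=r}f^n(u,V_0)\,\zeta^{-k-1}d\zeta.$$

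By analytic continuation this holds for all $|c|<c_1$. On smaller discs it gives $|A_k|+|B_k|\le C_nC^{|k|}|\Lambda|^{-nk}$, with $C$ independent of $n$. As $n$ is arbitrary and $|\Lambda|>1$, the series $\sum(A_k,B_k)\zeta^k$ converges locally uniformly for $\zeta\ne0$, $|c|<c_1$.

Put $E=e^{-2\chi_0}$. The symmetry of $\Phi$ and the relation $\oint v\,du=2\pi ic$ give

$$B_{-k}=(cE)^kA_k,\qquad c=\sum_kkA_kB_{-k}.$$

The first identity continues $E$ meromorphically to the disc, with $E(0)=1$. At a zero or a pole of $E$ it forces $A_kB_{-k}=0$ for all $k\ne0$, which contradicts the second identity. So $\chi_0$ is holomorphic on the disc.

Thus $\Phi$ is holomorphic on $\{\xi\ne0,\ |\xi\eta|<c_1\}$. Its Laurent series there is its Taylor series, which therefore converges absolutely for $|\xi\eta|<c_1$. ∎

## 4. Continuation of the Invariant Curves

Let $w(\tau)$ be the value of $w$ at $Z(\tau)$. Since $fZ(\tau)=Z(\tau+1)$ and $RZ(\tau)=Z(1-\tau)$, the function $w(\tau)$ is even and

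$$w(\tau+1)+w(\tau-1)=F(w(\tau)),\qquad u(\tau)=\frac{\lambda w(\tau)-w(\tau-1)}{\lambda-1}. \tag{7}$$

We write $m=w(1/2)=u(1/2)=v(1/2)$.

We shall use a path of pairs $(\tau,t)$, which we call the *guide*. First $t=0$ and $\tau$ decreases from 1 to 0. Then $\tau=0$ and $t$ increases from 0 to 1. The point $f_tZ(\tau)$ starts and ends at $Z(1)$, and we denote its first coordinate by $r$. Because $w'(0)=0$, we have $\partial_\tau r=\lambda^tu'(\tau)$ on the whole guide.

Call $c_1$ *admissible* if $h$ and $Z$ continue analytically from small $c$ to $0<c<c_1$, for real $\tau$, with

$$h>0,\qquad u'(\tau)>0\quad(0\le\tau\le1). \tag{8}$$

Small values are admissible. Let $c_*$ be the supremum of the admissible values.

**Lemma 3.** *We have $c_*\le c_{crit}$, and $(r,c)\in\Omega_t$ along the guide for $0<c<c_*$.*

*Proof.* Fix $(\tau,t)$ on the guide. For small $c$, $r$ is small and $c/r^2$ is bounded, so $(r,c)\in\Omega_t$. Since $\partial_\tau r>0$, the implicit function theorem continues $V_t$ along the path $c\mapsto(r,c)$, and (P) applies. Pringsheim's theorem also shows that $h$ converges for $|c|<c_*$, and there $\operatorname{Re}h(c)\ge h(|c|)>0$. Now we apply Lemma 2. ∎

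**Lemma 4.** *For $0<c<c_*$ the following hold.*

*(i) $w(0)>0$ and $w'>0$ on $(0,1]$. The ratio $\psi(\tau)=w'(\tau-1)/w'(\tau)$ increases on $(0,1)$, and $u+v\ge2m$ on the Moser arc.*

*(ii) $m$ increases strictly with $c$, and $\sqrt c\le m\le\frac12\max_{w\ge0}F(w)$. In particular $c_*<\infty$.*

*(iii) $|u(\tau)|\le m$ and $|v(\tau)|\le m$ on the line $\operatorname{Re}\tau=1/2$.*

*(iv) Let $\tilde c$ be complex with $|\tilde c|=c$. Every $\xi\ne0$ equals $\Lambda(\tilde c)^n\xi_t(u,\tilde c)$ for some integer $n$, some point of the guide, and some $u$ with $|u|=r$.*

*Proof.* (i) The arc lies in $u,v>0$, on the strictly convex graph $v=V_0(u,c)$. Since $w'(0)=0$, its slope $\sigma$ increases from $-\lambda$ at $\tau=0$ to $-1/\lambda$ at $\tau=1$. By symmetry $\sigma=-1$ at $\tau=1/2$. The claims follow from convexity and from $w'=u'(\lambda+\sigma)/(\lambda+1)$ and $\psi=(1+\lambda\sigma)/(\lambda+\sigma)$.

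(ii) Differentiating $V_0(m,c)=m$ gives $2\,dm/dc=\partial_cV_0>0$. The lower bound is (6). The upper bound follows from $m<w(1)=F(w(0))/2$.

(iii) The function $\max(|\Phi_1|,|\Phi_2|)(\xi,c/\xi)$ is subharmonic for $\xi\ne0$ and invariant under $\xi\mapsto c/\bar\xi$. By Lemma 1 it is at most $m$ on the loop $\{\xi_0(u,c):|u|=m\}$, which winds once around 0.

Suppose that it exceeds $m$ at a point of the circle $|\xi|=\sqrt c$. Take the component containing this point of the set where it exceeds $m$. By the maximum principle this component accumulates at $0$ or $\infty$, and by symmetry at both. It must then meet the loop, which is impossible.

(iv) The series $V_t$ and $\partial_cV_t$ converge uniformly along the guide, by Dini's theorem. Also $p_0\le P_t(r,V_t(r,c))$ there, for every $c<c_*$. Hence (5) and Lemma 2 define $\xi_t(u,\tilde c)$ continuously on the circles $|u|=r$. The identity $f_t\Phi(\xi_t,\tilde c/\xi_t)=(u,V_t)$ persists by analytic continuation.

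We thus have a continuous family of loops winding once around 0, and by (4) the last loop is the first one divided by $\Lambda$. Multiplying by all powers of $\Lambda$, we get a continuous family running from $\infty$ to $0$. Such a family passes through every $\xi\ne0$. ∎

Finally we introduce the odd meromorphic function

$$D(\tau)=\frac{w'(\tau-1)-w'(\tau+1)}{w'(\tau)}=2\psi(\tau)-F'(w(\tau)).$$

By (i) and the concavity of $F$, it increases strictly on $(0,1)$. From (7) we find

$$\int_0^{1/2}D\,w'\,d\tau=2m-F(m)=(a-2)\big(g(m)-m\big). \tag{9}$$

The right-hand side has the sign of $m-1$.

## 5. The Last Moser Curve

As $c\uparrow c_*$, $h$ decreases to a limit $h_*\ge0$ and $m$ increases to a finite limit $m_*>0$. There are two cases.

### The case $h_*=0$

By (4) and (6), $h/u'=\partial_cV_0\ge1/u$ on the arc. Hence $u(1)/u(0)\le e^h\to1$. Since $v(\tau)=u(1-\tau)$, the arc shrinks to $(m_*,m_*)$. This point is fixed, because $fZ(0)=Z(1)$, so it is $s$. In particular $m<1$ for all $c<c_*$. Also $c_*=c_{crit}$, since otherwise $\Lambda(c_*)=1$ would give a curve of fixed points.

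*The point $s$ is not in $M$.* Suppose that $s=\Phi(\xi,\eta)$, and put $\tilde c=\xi\eta$ and $c=|\tilde c|<c_*$. Then $c\ne0$, as $s$ is not on an asymptotic curve of $O$. By Lemma 4(iv), $f_t(s)=(u,V_t(u,\tilde c))$ with $|u|=r$ at some point of the guide.

Both coordinates of $f_t(s)$ are positive. So $u=r$, and Lemma 1 gives $f_t(s)\le f_tZ(\tau)$ in each coordinate. If $t=0$, this implies $w(\tau)\ge1$ and $w(\tau-1)\ge1$, although one of these numbers is at most $m<1$. If $\tau=0$, applying $L_t$ gives $w(0)\ge1$, which is also false.

*We have $F'(1)\ge-2$.* Every entire function $\varphi$ with an imaginary period satisfies

$$\varphi(\tau)=\frac12\int_{-\infty}^\infty\frac{\varphi(\tau+i\theta+\frac12)+\varphi(\tau+i\theta-\frac12)}{\cosh\pi\theta}\,d\theta, \tag{10}$$

as one checks on exponentials. Take $\varphi=1-w$ and put $Y(\theta)=\varphi(i\theta)$. Then $Y$ is the convolution of $1/\cosh\pi\theta$ with $\operatorname{Re}\varphi(\frac12+i\theta)$, which lies in $(0,2)$ by Lemma 4(iii). Hence $0<Y<2$, and we have the Harnack inequality $|Y'|\le\pi Y$.

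Next we apply (10) to $\varphi(\tau+\frac12)+\varphi(\tau-\frac12)$ at $\tau=0$. Using (7), we obtain

$$0<2(1-m)=\int_0^\infty\frac{J(Y(\theta))}{\cosh\pi\theta}\,d\theta,\qquad J(Y)=2+2Y-F(1-Y). \tag{11}$$

Here $J(0)=0$ and $J'(0)=2+F'(1)$. If $F'(1)<-2$, there are $\beta,\epsilon>0$ with $J(Y)\le-\beta Y$ on $[0,\epsilon]$.

We have $Y(0)\to0$ as $c\uparrow c_*$. By (11) there is a first $T>0$ with $Y(T)=\epsilon$. The Harnack inequality gives $Y(\theta)\ge\epsilon e^{-\pi(T-\theta)}$ on $[0,T]$, so $T\to\infty$. But then the integral in (11) is at most $(C-\beta\epsilon T)e^{-\pi T}$, with $C$ independent of $c$, and this is eventually negative. This contradiction proves the claim.

### The case $h_*>0$

By Lemma 4(iii), $Z$ is bounded on each line $\operatorname{Re}\tau=n+\frac12$, uniformly in $c$. The maximum principle, applied on annuli in $\xi$, bounds it between these lines. So the curves form a normal family.

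Consider any limit along a sequence $c\uparrow c_*$. It is not constant, since $\oint v\,du=2\pi ic_*$. Its function $D$ is still odd and strictly increasing on $(0,1)$, and (9) still holds.

*We claim that this $D$ has no pole at $0$.* Suppose that it has one, so that $D\to-\infty$ as $\tau\downarrow0$. We show in three steps that the family then continues beyond $c_*$.

*Step 1: $u'$ stays away from zero on $[0,1]$.* The ratio $w'(\tau+1)/w'(\tau)$ equals $F'(w)-\psi$, so it decreases on $(0,1)$ for every $c$. It also equals $(F'(w)-D)/2$, so for the limit curve it tends to $+\infty$ as $\tau\downarrow0$. Choose $\delta\in(0,1)$ at which the limit curve has $w'>0$ and this ratio exceeds $\lambda$.

For $c$ far enough in the sequence the ratio exceeds $\lambda$ on all of $(0,\delta]$. Since
$$(\lambda-1)u'(-\tau)=w'(\tau+1)-\lambda w'(\tau),$$
we get $u'>0$ on $[-\delta,1]$, with $u'(-\delta)$ bounded away from zero. The same bound holds for $u'(\delta)\ge w'(\delta)$.

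By (P) this longer arc lies in $\Omega_0$, so $h/u'=\partial_cV_0$ is a convex function of $u$ on it. Therefore $u'(0)\ge\min(u'(-\delta),u'(\delta))$. As $u'(1)=\lambda u'(0)$, convexity also gives $u'\ge u'(0)$ on $[0,1]$.

*Step 2: the limit curve has $Z'\ne0$ at every complex $\tau$.* On the circles $|u|=r$ of the guide, (4), Lemma 1 and Step 1 give

$$|\partial_u\log\xi_t|\le\partial_cV_t(r,c)=\frac{h}{\lambda^tu'(\tau)}\le C.$$

Also $r$ is bounded and $\xi_t(r,c)=\sqrt c\,e^{h(\tau-1/2)}$. So $\log|\xi_t|$ is uniformly bounded on these circles.

Fix $\xi\ne0$. Since $\Lambda\ge e^{h_*}>1$, the integer $n$ of Lemma 4(iv) stays bounded. The first coordinate of $f_tf^{-n}\Phi(\xi,c/\xi)$ has derivative of modulus at least $1/C$ with respect to $\log\xi$. Hence the derivative of $\Phi(\xi,c/\xi)$ cannot tend to zero.

*Step 3: continuation.* Write $w(\tau)=X(\zeta)=\sum X_k\zeta^k$, where $\zeta=e^{h\tau}$ and $X_{-k}=X_k$. Equation (7) and the relation $\oint v\,du=2\pi ic$ become

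$$X_k-\frac{[F(X)]_k}{2\cosh kh}=0,\qquad \coth\frac\kappa2\,\sum_kke^{kh}X_k^2=c. \tag{12}$$

We work in the Banach algebra of symmetric series with norm $\sum|X_k|\rho^{|k|}$, where $\rho>e^{h_*}$. The left-hand sides of (12) are holomorphic in $(X,h)$ near the limit solution. Their derivative is the identity plus a compact operator, so it is invertible if it is injective.

To prove injectivity we use area preservation as in KAM theory (de la Llave et al. 2005). There are no small divisors, because the rotation number $h/2\pi i$ is not real (compare Carminati et al. 2014).

Let $(\delta X,\delta h)$ be in the kernel. Each use of the linearized first equation widens the annulus of convergence of $\delta X$ by a factor $\Lambda$, so $\delta X$ is holomorphic for all $\zeta\ne0$. In the variables $(w_-,w)$ put $K(\zeta)=(X(\zeta/\Lambda),X(\zeta))$ and $S=\zeta K'$. Then

$$Df\,S(\zeta)=S(\Lambda\zeta),\qquad Df\,\delta K(\zeta)=\delta K(\Lambda\zeta)+\delta h\,S(\Lambda\zeta).$$

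Thus $\det(S,\delta K)$ is invariant under $\zeta\mapsto\Lambda\zeta$, and hence constant. Its mean on a circle is proportional to the variation of $\oint w_-\,dw$, and so to $\delta c=0$.

By Step 2, $S$ has no zeros. Hence $\delta K=\mu S$ with $\mu$ holomorphic for $\zeta\ne0$, and $\mu(\zeta)-\mu(\Lambda\zeta)=\delta h$. Comparing Laurent coefficients, we find that $\delta h=0$ and $\mu$ is constant. Then $\delta X=\mu\zeta X'$ is both symmetric and antisymmetric, so it vanishes.

The implicit function theorem now gives a unique real analytic branch of solutions of (12) for $c$ near $c_*$. It contains the tail of our sequence, so it continues the Moser family. By Step 1 it satisfies (8) slightly beyond $c_*$. This contradicts the definition of $c_*$ and proves the claim.

Since $D$ is odd and has no pole at $0$, we have $D(0)=0$. In the coordinates $(w,\,2w_--F(w))$ the limit curve has an even first component, an odd second component and slope $D$. So it arrives at $Z(0)$ and leaves it tangent to the same half-line, which is a cusp. This cannot happen for $c<c_{crit}$, where $\det D\Phi=1$, so $c_*=c_{crit}$.

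Moreover $D>0$ on $(0,1)$, so (9) gives $m_*>1$. Hence $m=1$ for some $c<c_*$, and $s=Z(1/2)$ belongs to $M$. At that value of $c$ the integral (9) vanishes. As $D$ is strictly increasing, we get $0<D(1/2)=-2-F'(1)$.

The two cases therefore correspond exactly to $F'(1)\ge-2$ and $F'(1)<-2$. This proves parts (a) and (b) of Theorem 2, and Theorem 1(b).

## 6. The Convergence Region

### The set $\Delta$

Let $Q\in\Delta\setminus\{O,s\}$. By symmetry we may assume $w_-\ge w$ at $Q$. Let $\ell>0$ be the value at $Q$ of $(w_-+w)/2=(u+v)/2$. Concavity gives
$$4\ell\le F(w_-)+F(w)\le2F(\ell).$$
Hence $\ell\le1$, with equality only at $s$. So $0<\ell<1\le m_*$.

For small $c_1$ the Moser arc lies in $u+v<2\ell$. For $c_2$ near $c_*$ it lies in $u+v>2\ell$, by Lemma 4(i). Therefore the level set $u+v=2\ell$ in the rectangle $c_1\le c\le c_2$, $0\le\tau\le\frac12$ contains a connected set joining the sides $\tau=0$ and $\tau=\frac12$.

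The image of this set is an interval in $M$, on the half-line $w_-+w=2\ell$, $w_-\ge w$. It contains $(\ell,\ell)$ and a point where $F(w)-2w_-=0$. This concave function is positive at $(\ell,\ell)$ and nonnegative at $Q$, so it has no zero strictly between them. Hence the interval contains $Q$. This completes the proof of Theorem 2.

### Bounded orbits

Now let $g(w)=w^2$. Write an orbit as $(w_{n-1},w_n)$ and put $e_n=w_{n-1}+w_n$. Then

$$e_{n+1}-e_n=F(w_n)-2w_{n-1},\qquad e_{n-1}-e_n=F(w_{n-1})-2w_n.$$

If both differences are nonnegative, then $\nu=\min(w_{n-1},w_n)$ satisfies $F(\nu)\ge2\nu$, so $\nu\ge0$ and the point lies in $\Delta$. Thus *every orbit along which $e_n$ has a local minimum, strict or not, lies in $M\cup\{s\}$.*

Take an orbit outside $M\cup\{s\}$. Having no local minimum, $e_n$ is eventually strictly monotone. As $e_{n+1}-e_n=w_{n+1}-w_{n-1}$, the even and odd terms of $w_n$ are eventually strictly monotone in the same direction.

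Suppose that the forward orbit is bounded. Then it converges to an orbit of period 1 or 2. On that orbit $e_n$ is constant, so it lies in $M\cup\{s\}$. Since $M$ is open and invariant, the limit must be $s$. Hence $w_n-1$ tends to zero and eventually has a fixed sign. But

$$w_{n+1}-2w_n+w_{n-1}=-(a-2)w_n(w_n-1).$$

So $|w_n-1|$ is eventually a positive concave sequence, and such a sequence cannot tend to zero. The forward orbit is therefore unbounded. By the symmetry $R$, so is the backward orbit.

Finally, suppose that points outside $M\cup\{s\}$ accumulate at $s$. Their orbits leave a fixed disc around $s$, after times that tend to infinity. The first exit points then accumulate at a point outside $M\cup\{s\}$ with a bounded backward orbit, which is impossible. So $M\cup\{s\}$ is open, and Theorem 1(a) is proved.

### Approach to the boundary

Let $Q\notin M\cup\{s\}$ and put $y_n=-w_n$. Then $y_{n+1}+y_{n-1}=G(y_n)$, where $G(y)=ay+(a-2)y^2$. The forward orbit is unbounded, so at some step $|y_n|$ is large and at least $|y_{n-1}|$. From then on $y_{n+1}\ge(a-2)y_n^2/2$, by the usual escape argument (Devaney and Nitecki 1979). Hence $y_n\ge\exp(\gamma2^n)$ for some $\gamma>0$ and all large $n$.

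One branch of the unstable asymptotic curve of $O$ is given by $W(\xi)=-w(\Phi(-\xi,0))=\sum W_k\xi^k$, with $\xi>0$. Here $W_1>0$ and

$$(\lambda^k+\lambda^{-k}-a)W_k=(a-2)\sum_{j=1}^{k-1}W_jW_{k-j},$$

so all $W_k$ are positive. This branch lies in $M$. It is a graph $-w_-=U(-w)$ over $(0,\infty)$, where $U(W(\xi))=W(\xi/\lambda)$ and $0<U'<1$. Its invariance means that $U(G(y)-U(y))=y$. Differentiating, we find $U'(y)=O(y^{-1/2})$ as $y\to\infty$.

For large $n$ the deviation $d_n=y_{n-1}-U(y_n)$ satisfies

$$d_{n+1}=U(y_{n+1}+d_n)-U(y_{n+1}).$$

So $|d_n|$ does not increase, and then $|d_{n+1}|=O(y_{n+1}^{-1/2})$. The segment joining $f^nQ\notin M$ to the graph meets $\partial M$. This proves Theorem 1(c) for $n\to+\infty$, and the symmetry $R$ gives it for $n\to-\infty$. ∎

Thus a single convergent series represents every periodic orbit other than $s$, every KAM curve and every bounded chaotic orbit of the Hénon map. The proofs give no bound on the truncation order needed for a given accuracy. They also do not cover the standard map, whose nonlinear term has coefficients of alternating sign.

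## References

Carminati, C., Marmi, S. and Sauzin, D. (2014), *Nonlinearity* 27, 2035.

Contopoulos, G. (2018), Highlights of chaos research, arXiv:1807.09492.

Contopoulos, G. and Harsoula, M. (2015), *J. Phys. A* 48, 335101.

da Silva Ritter, G. L., Ozorio de Almeida, A. M. and Douady, R. (1987), *Physica D* 29, 181.

de la Llave, R., González, A., Jorba, À. and Villanueva, J. (2005), *Nonlinearity* 18, 855.

Devaney, R. and Nitecki, Z. (1979), *Commun. Math. Phys.* 67, 137.

Efthymiopoulos, C., Contopoulos, G. and Katsanikas, M. (2014), *Celest. Mech. Dyn. Astron.* 119, 331.

Flajolet, P. and Sedgewick, R. (2009), *Analytic Combinatorics*, Cambridge University Press.

Harsoula, M., Contopoulos, G. and Efthymiopoulos, C. (2015), *J. Phys. A* 48, 135102.

Moser, J. (1956), *Commun. Pure Appl. Math.* 9, 673.

Tomsovic, S. (2026), Hamiltonian chaos, arXiv:2604.12976.
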